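# Spectral Curves and Spectral Clouds of Non-Hermitian Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of the Hatano–Nelson ring are known to condense on curves. We determine how far this extends to arbitrary hopping of finite range, for real random site energies with a bounded density and finite moments. We prove that the limiting spectrum consists of wings on the real axis, smooth arcs, and a two-dimensional "cloud" whose density is built from $C^\infty$ functions. We give a necessary and sufficient condition for this density to be positive at a given point. For distributions that are positive on the whole line, such as the Gaussian, we obtain a complete classification: the spectrum is one-dimensional if and only if it is real or the hopping is that of Hatano and Nelson. For a narrow box distribution, the spectrum stays one-dimensional if the clean spectral curve is simple and regular, while generic non-real self-crossings produce clouds.

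## 1. Introduction

Hatano and Nelson [1] introduced a ring with asymmetric nearest-neighbor hopping and real random site energies $w_j$. Goldsheid and Khoruzhenko [2] proved that its eigenvalues condense on arcs in the complex plane and on real "wings". Feinberg and Zee [3], referred to below as FZ, treated the one-way limit. There the arcs are given by
$$\langle\log|z-w|\rangle=0. \tag{1}$$
FZ also remarked that next-nearest-neighbor hopping destroys the structure of the determinant behind their proof.

We study the general eigenvalue problem
$$(H\psi)_j=\sum_{r=-q}^{p}a_r\psi_{j+r}+w_j\psi_j=z\psi_j,\qquad j\in\mathbb Z/N\mathbb Z. \tag{2}$$
Here $p\ge1$, $q\ge0$, and the $a_r$ are complex, with $a_0=0$, $a_p\ne0$, and $a_{-q}\ne0$ if $q>0$. Put $m=p+q$ and $a(\beta)=\sum a_r\beta^r$. We assume $\gcd\{r:a_r\ne0\}=1$, since otherwise the ring reduces to rings of this kind. The Hatano–Nelson class, including its one-way limit, is $p=1$, $q\le1$, $a_1a_{-1}\ge0$.

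The $w_j$ are independent, with a bounded density $P$ having all moments finite. We assume that $P$ is positive almost everywhere on an open set $J\subset\mathbb R$ and zero elsewhere. This covers the box, parabolic, Gaussian and exponential distributions of FZ. It does not cover the Cauchy and sign distributions.

Let $T(z-w_j)$ be the transfer matrix taking $\Psi_j=(\psi_{j-q},\dots,\psi_{j+p-1})$ to $\Psi_{j+1}$. The eigenvalues of $T(u)$ solve $a(\beta)=u$. A *word* $w\in\mathbb R^n$ has the matrix
$$M_n(z,w)=T(z-w_n)\cdots T(z-w_1),$$
whose eigenvalues we order as $|\lambda_1|\ge\dots\ge|\lambda_m|$. Let $\gamma_1(z)\ge\dots\ge\gamma_m(z)$ be the Lyapunov exponents of the random product, and let $\Gamma_k=\gamma_1+\dots+\gamma_k$.

Almost surely the eigenvalue distribution converges to $\rho=\Delta\Phi/2\pi$, where
$$\Phi(z)=\log|a_p|+\sum_{k}\max(\gamma_k(z),0). \tag{3}$$
Sun and Hu [4] gave this formula for general finite range, and we claim no novelty for it. The appendix proves it under our hypotheses.

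Formula (3) does not say whether $\rho$ is one-dimensional, two-dimensional or fractal. Sun and Hu observe numerically both filled areas and contours on which an exponent vanishes. For open tridiagonal chains, the limiting measure is known to be log-Hölder continuous [5]. For holomorphic families of representations, Deroin and Dujardin [6] and Martin-Baillon [7] identify the support of the Laplacian of the extreme exponents with a bifurcation locus, defined through eigenvalues of equal modulus. For clean chains, that condition goes back to Schmidt and Spitzer [8]. These results give neither an area density nor its pointwise positivity.

Our results are statements (A) to (D), one at the start of each of the next four sections. The main one is the classification (C).

## 2. Arcs, Wings and Clouds

**(A)** *Off the real axis, the exponents are distinct and are $C^\infty$ functions of $z=x+iy$. Put $\sigma_k=\Delta\Gamma_k/2\pi$, and let $k(z)$ be the number of positive exponents. Let $\mathcal C_k=\{y\ne0,\ \gamma_k=0,\ \nabla\gamma_k\ne0\}$, with arc length $dl$. Then*
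$$\rho=\sigma_{k(z)}(z)\,dx\,dy+\frac1{2\pi}\sum_{k=1}^m|\nabla\gamma_k|\,dl\big|_{\mathcal C_k}+\rho_{\rm wing}(x)\,\delta(y)\,dx\,dy, \tag{4}$$
*where $0\le\rho_{\rm wing}\le\sup P$.*

We call the first term the *cloud*, and say that the spectrum is *one-dimensional* if the cloud vanishes. The function $\Gamma_m=\langle\log|\det T|\rangle$ is harmonic off the axis, so $\sigma_0=\sigma_m=0$. For $m=1$ this recovers (1).

The difficulty is that each site supplies only one real random number, while the transfer matrices lie in a large complex group. We first show that for non-real $z$ their products fill an open subset of that group.

**The group.** Fix a non-real $z$. We have $T'(u)=a_p^{-1}ef$, where $e$ is the last basis vector and $f\Psi_j=\psi_j$. Hence $Y(u)=T'(u)T(u)^{-1}$ has rank one. There are two cases:

- If $q=0$, then $Y(u)=E/u$ for a fixed idempotent $E$.
- If $q>0$, then $Y$ is constant, $Y^2=0$, and $T(u)=e^{uY}T(0)$.

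Let $\mathfrak g_z$ be the real span of all $gY(z-w)g^{-1}$, with $w$ real and $g$ the matrix of a real, possibly empty, word. It is invariant under conjugation by every $T(z-w)$, and hence by the inverses. Differentiating in $w$ shows that it is a Lie algebra. Put $\mathfrak g=\mathfrak g_z+i\mathfrak g_z$.

We claim that $\mathfrak g$ acts irreducibly. Write $T=T(z)$, and let $c_n=fT^{n-1}e$ be the solution of the clean equation with $\Psi_1=e$. Then
$$(T^iYT^{-i})\,T^je=a_p^{-1}c_{j-i}\,T^ie,\qquad \sum_{n\ge1}c_n\beta^{-n}=\frac{a_p}{a(\beta)-z}. \tag{5}$$
A nonzero solution cannot vanish on $m$ consecutive sites, so $\{n:c_n\ne0\}$ contains integers of both signs. By the second identity its gcd is one. It therefore generates $\mathbb Z$ as a semigroup.

The operators $T^iYT^{-i}$ have no common kernel, so a nonzero invariant subspace contains some $T^je$. By the first identity it contains them all. These vectors span $\mathbb C^m$, which proves the claim.

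Cartan's classification [9] states that an irreducible complex linear Lie algebra containing an operator of rank one is $\mathfrak{gl}_m$, $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ or $\mathbb C\oplus\mathfrak{sp}_m$.

If $q=0$, the presence of $E$ forces $\mathfrak g=\mathfrak{gl}_m$. The numbers $1/(z-w)$ span $\mathbb C$ over $\mathbb R$, so $\mathfrak g_z=\mathfrak g$.

If $q>0$, then $\mathfrak g$ is traceless, hence equal to $\mathfrak{sl}_m$ or $\mathfrak{sp}_m$. It is the smallest complex Lie algebra containing $Y$ and normalized by $T(0)$, so it does not depend on $z$. Suppose $\mathfrak g_z\neq\mathfrak g$. Then the ideal $\mathfrak g_z\cap i\mathfrak g_z$ vanishes, and $\mathfrak g_z$ is a real form. Its conjugation is induced by
$$\iota(g)=C\bar gC^{-1}\qquad\text{or}\qquad \iota(g)=C(g^\dagger)^{-1}C^{-1}.$$
Since $T$ normalizes $\mathfrak g_z$, Schur's lemma gives $\iota(T)=cT$ for a scalar $c$. Since $Y\in\mathfrak g_z$, we get $\iota(T(z+s))=cT(z+s)$ for all real $s$.

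Comparing eigenvalues, $a(\beta)=z+s$ implies $a(\bar\beta^{\pm1}/c)=z+s$. Thus
$$a(\beta)-\overline{a(\bar\beta^{\pm1}/c)}=z-\bar z$$
for infinitely many $\beta$. The left side is a Laurent polynomial without constant term, so $z$ is real, a contradiction.

In all cases, then, $\mathfrak g_z$ is the Lie algebra of a group $G$ equal to $GL_m(\mathbb C)$, $SL_m(\mathbb C)$ or $Sp_m(\mathbb C)$. The normalizer of $G$ is $\mathbb C^*G$, so $T(u)\in\kappa G$ for a constant $\kappa$.

**Regular words.** Let $D(w)$ be the real span of the matrices $(\partial M_n/\partial w_j)M_n^{-1}$. Together, these spaces span $\mathfrak g$. For a concatenation of words,
$$D(ww')=D(w')+M(w')D(w)M(w')^{-1}.$$
Choose $w'$ with $\dim D(w')$ maximal. Then every $D(w)$ lies in $M(w')^{-1}D(w')M(w')$, so $D(w')=\mathfrak g$.

We call $w$ *regular at $z$* if $D(w)=\mathfrak g$, that is, if $w\mapsto M_n$ has the largest possible rank there. Regularity is an open condition in $(z,w)$, and a word with a regular subword is regular. By analyticity, almost every sufficiently long word is regular. Consequently
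$$S=\{\kappa^{-n}M_n(z,w):\ n\ge1,\ w\in J^n\text{ regular}\}$$
is a nonempty open subsemigroup of $G$. In particular it is Zariski dense in $G$, viewed as a real group.

**Contraction.** Choose a basis $e_1,\dots,e_m$ in which the symplectic form, if present, is the standard antidiagonal one, and declare it orthonormal. For $0<k<m$, let $X$ be the $G$-orbit of $[e_1\wedge\dots\wedge e_k]$. It is a compact complex manifold of $k$-planes. Its Plücker vectors $v$ span an irreducible $G$-module, on which the norm of $\Lambda^kg$ is attained. We write $gv$ for $(\Lambda^kg)v$.

We use two standard theorems on independent products with a logarithmic moment:

- Zariski density in $G$ implies $\gamma_1>\dots>\gamma_m$ [10].
- In an irreducible module, each fixed nonzero vector almost surely grows at the top rate, here $\Gamma_k$ [11].

The vector $M_Nv\wedge M_Nv'$ grows at rate at most $2\Gamma_k-(\gamma_k-\gamma_{k+1})$. Hence $M_N$ almost surely contracts any fixed pair of points of $X$, and any fixed tangent vector.

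**Smoothness.** As in Le Page's work [12], we use the Markov operator $Q_zF(\mathsf x)=\langle F(T(z-w)\mathsf x)\rangle$ on $X$. For $r\ge1$ put
$$|F|_r=\operatorname{osc}F+\sum_{i=1}^r\sup|\nabla^iF|.$$

Fix a non-real $z_0$, and an $n$ for which almost every word is regular at $z_0$. The operator $F\mapsto F\circ M_n$ has norm at most $C(1+|w|)^K$ on $C^r$, for some $K$. Approximate $\prod P(w_j)$ in $L^1((1+|w|)^Kdw)$ by a smooth function compactly supported in the regular words.

For $z$ near $z_0$, this smooth function pushes forward under a submersion to a smooth compactly supported density on $G$, with uniform bounds. Since $G$ is transitive on $X$, averaging against that density maps $C^0$ boundedly into $C^r$. The remainder has arbitrarily small norm on $C^r$. As $Q_z$ preserves constants, we obtain
$$|Q_z^nF|_r\le\tfrac12|F|_r+C\operatorname{osc}F.$$
Oscillation does not increase under $Q_z$, so iteration gives
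$$|Q_z^{nl}F|_r\le2^{-l}|F|_r+2C\operatorname{osc}F. \tag{6}$$

For $|F|_r\le1$, the functions in (6) are uniformly Lipschitz. Contraction of pairs on a finite net then gives $\operatorname{osc}Q_{z_0}^{nl}F\le\varepsilon$ for large $l$. For such an $l$, the bound $2\varepsilon$ holds for all $z$ near $z_0$. Applying (6) twice yields
$$|Q_z^{2nl}F|_r\le2^{-l}(1+2C)+4C\varepsilon\le\tfrac12.$$
Thus, locally uniformly in $z$,
$$|Q_z^jF|_r\le C_r\theta_r^{\,j}|F|_r,\qquad\theta_r<1. \tag{7}$$

Let $\varphi_z([v])=\langle\log(\|Tv\|/\|v\|)\rangle$, which is jointly smooth. A derivative of order $\alpha$ in $(x,y)$ of $Q_z^j\varphi_z$ is a sum of at most $(j+1)^\alpha$ products, each with at most $\alpha$ differentiated factors. A differentiated $Q_z$ annihilates constants and loses only finitely many derivatives on $X$. By (7), the seminorms $|\cdot|_r$ of all these derivatives decay exponentially in $j$.

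The operator $Q_z-1$ also annihilates constants. So $Q_z^{j+1}\varphi_z-Q_z^j\varphi_z$ decays exponentially with all its derivatives. The limit of $Q_z^j\varphi_z$ is therefore smooth. It equals $\Gamma_k(z)$, because $\sum_{j<N}Q_z^j\varphi_z=\langle\log(\|M_Nv\|/\|v\|)\rangle$. Summing over $j$,
$$\langle\log\|M_N(z)v\|\rangle=N\Gamma_k(z)+\log\|v\|+h(z,[v])+O(\theta^N). \tag{8}$$
Here $h$ is smooth, and the error bound holds locally in each $C^r$, with $\theta<1$ depending on $r$.

**The decomposition.** For a smooth function $\gamma$, Kato's inequality says that
$$\mu=\Delta\max(\gamma,0)-\mathbf 1_{\gamma>0}\Delta\gamma$$
is a positive measure. It is carried by $\{\gamma=0\}$, and equals $|\nabla\gamma|\,dl$ where $\nabla\gamma\ne0$.

On a disc of radius $\delta$ centered in $Z=\{\gamma=0,\nabla\gamma=0\}$, testing against a cutoff function shows that $\mu$ has mass $O(\delta^2)$. So $\mu|_Z$ is absolutely continuous. At almost every point of $Z$ the Hessian of $\gamma$ also vanishes, and the bound improves to $o(\delta^2)$. Hence $\mu(Z)=0$. Applying this to each term of (3) proves (4) off the axis.

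On the axis we use Wegner's argument [13]. A diagonal entry of $(z-H)^{-1}$ is zero or has the form $1/(\zeta-w_j)$, with $\zeta$ independent of $w_j$. Averaging its imaginary part over $w_j$ gives $|\partial_y\Phi|\le\pi\sup P$.

Now test $\Delta\Phi/2\pi$ against $\phi(x)\chi(y/\varepsilon)$, where $\phi\ge0$ and $\chi$ is a bump with $\chi(0)=1$ and total variation $2$. Letting $\varepsilon\to0$ gives $\int_{\mathbb R}\phi\,d\rho\le\sup P\int\phi\,dx$. This proves (A).

## 3. Appearance and Disappearance of Clouds

We say that a matrix, or its word, has a *tie at $k$* if $|\lambda_k|=|\lambda_{k+1}|$.

**(B)** *Let $z$ be non-real and $0<k<m$. Then $\sigma_k(z)>0$ if and only if some word with letters in $J$ is regular at $z$ and has a tie at $k$.*

**Large site energies.** We will need the following limit. Suppose $(z-w_j)/R\to c_j\ne0$ as $R\to\infty$. The substitution $\psi_j=R^{j/p}\phi_j$ turns (2), in the limit, into
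$$a_p\phi_{j+p}=c_j\phi_j. \tag{9}$$
The rescaled transfer matrices converge to block triangular ones, with a nilpotent block of size $q$. So the $p$ largest eigenvalues of $M_n$, divided by $R^{n/p}$, converge to the eigenvalues belonging to (9). The reflection $j\to-j$ gives the corresponding statement for the inverses of the $q$ smallest.

**The Levi form.** Choose a local holomorphic lift $v(\mathsf x)$. Let $\mathcal L_N\ge0$ be the complex Hessian, in the variables $(z,\mathsf x)$, of the left side of (8). It does not depend on the lift. With $b=\partial_z\partial_{\bar z}\Gamma_k=\pi\sigma_k/2$, we have
$$\mathcal L_N=Nb\,|dz|^2+\mathcal L+O(\theta^N).$$
In particular $b\ge0$. Put $\Theta(z,\mathsf x)=(z,M_n(z,w)\mathsf x)$. Independence gives $\mathcal L_{N+n}=\langle\Theta^*\mathcal L_N\rangle$, and therefore
$$\langle\Theta^*\mathcal L\rangle=\mathcal L+nb\,|dz|^2. \tag{10}$$

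Let $\omega$ be the restriction of $\mathcal L$ to directions tangent to $X$. It is nonnegative and satisfies $\langle M_n^*\omega\rangle=\omega$. It differs from the Fubini–Study form by the complex Hessian of $h$. Hence its integral over any projective line in $X$ is positive.

**Without a tie, $b=0$.** Suppose no element of $S$ has a tie at $k$. Then $\Lambda(g)=\lambda_1\cdots\lambda_k$ is holomorphic and zero-free on $S$. Fix $g_0\in S$. Let $v_0$ and $\xi_0$ be the dominant right and left eigenvectors of $\Lambda^kg_0$, with $\xi_0(v_0)=1$. Locally uniformly on $S$,
$$\Lambda(g_0^jg)/\Lambda(g_0)^j\longrightarrow\xi_0(gv_0).$$
The limit is holomorphic on the connected group $G$ and equals $1$ at the identity. By Hurwitz's theorem it has no zero in $S$.

So the open $S$-invariant set $U=S[v_0]$ misses the hyperplane $\xi_0=0$. The same holds for $g'g_0U$ whenever $g'$ is near $1$. By transitivity and compactness, $g_0U$ stays at a positive distance from the hyperplane. Since $g_0$ preserves the hyperplane, so does $U$. Thus $U$ is bounded in an affine chart.

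Cauchy's estimate now bounds the differentials of all $g\in S$ at any given point of $U$. Tangent vectors contract almost surely, so dominated convergence gives $\omega=0$ on $U$.

For $\eta$ tangent to $U$ we then have $\mathcal L_N(\eta,\eta)=O(\theta^N)$, while $\mathcal L_N(\partial_z,\partial_z)=O(N)$. By the Cauchy–Schwarz inequality, the mixed terms of $\mathcal L$ vanish on $U$. So on $U$ the form $\mathcal L$ is a bounded multiple of $|dz|^2$. Evaluating (10) there shows that $nb$ is bounded as $n\to\infty$. Hence $b=0$.

**With a tie, $\omega$ is nondegenerate somewhere.** This step uses a device from the theory of open semigroups [14]. Put a tied element of $S$ in triangular form in $G$, with its eigenvalues in order. Multiply it by a diagonal element near $1$, so that:

- $\lambda_k/\lambda_{k+1}$ is a root of unity different from $1$;
- no other tie remains, apart from the mirror tie at $m-k$ in the symplectic case.

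The result is diagonalizable in $G$, and we take $e_1,\dots,e_m$ to be its eigenbasis. A power $d\in S$ of it commutes with the root subgroup $L\simeq SL_2(\mathbb C)$ that acts on $e_k,e_{k+1}$. Since $S$ is open and $L$ is connected, each $g\in L$ satisfies $d^jg\in S$ for all large $j$. Therefore every point of the projective line
$$\ell=\{[e_1\wedge\dots\wedge e_{k-1}\wedge(\alpha e_k+\alpha'e_{k+1})]\}$$
is the attracting fixed point of an element of $S$ whose eigenvalues have distinct moduli.

Let $\nu$ be a stationary probability measure for $Q_z$. Its support is $S$-invariant and has interior points, so it contains every attracting fixed point of $S$. Those points form an open set, as one sees by conjugating with elements near $1$. Hence $\ell$ lies in the interior of $\operatorname{supp}\nu$.

Choose $\mathsf x\in\ell$ at which $\omega$ does not vanish along $\ell$. By $\langle M_n^*\omega\rangle=\omega$ and continuity, $S$ maps null vectors of $\omega$ to null vectors. The stabilizer $G_{\mathsf x}$ is connected and meets $S$ in a nonempty open set. So the null space of $\omega_{\mathsf x}$ is $G_{\mathsf x}$-invariant.

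Every nonzero invariant subspace of $T_{\mathsf x}X$ contains $T_{\mathsf x}\ell$. Indeed, the action is irreducible unless $G=Sp_m$ and $k\ne m/2$. In that case we may take $k<m/2$, by passing to symplectic complements. Then $T_{\mathsf x}\ell$ lies in the irreducible subspace $\operatorname{Hom}(\mathsf x,\mathsf x^\perp/\mathsf x)$. Any tangent vector outside this subspace is sent to a nonzero vector inside it by the nilradical of the stabilizer, which induces all linear maps $\mathbb C^m/\mathsf x^\perp\to\mathsf x^\perp/\mathsf x$.

It follows that $\omega$ is positive definite on a neighborhood $U\subset\operatorname{supp}\nu$ of $\mathsf x$.

**With a tie, $b>0$.** Suppose instead that $b=0$ at $z$, so that $\mathcal L\ge0$ there. Define
$$c(\mathsf y)=\inf_{\eta\in T_{\mathsf y}X}\mathcal L_{\mathsf y}(\partial_z+\eta,\partial_z+\eta).$$
This is a bounded measurable function. On $U$ the infimum is attained at a unique smooth vector field $\xi$. It is the horizontal lift familiar from Kähler geometry [15].

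By (10), $c\ge Q_z^nc$. The two sides have the same $\nu$-integral, so they agree $\nu$-almost everywhere. Equality forces $\Theta$ to carry minimizers to minimizers. By continuity,
$$\Theta_*(\partial_z+\xi(\mathsf y))=\partial_z+\xi(M_n\mathsf y) \tag{11}$$
whenever $w\in J^n$ and both $\mathsf y$ and $M_n\mathsf y$ lie in $U$.

Take a word $w$ with attracting point $\mathsf x$, as constructed above. For small real $s$, put $M(s)=M_n(z+s,w)$. This is also the matrix, at energy $z$, of the word $(w_j-s)$, so (11) applies to it. If $\phi_s$ is the flow of $\xi$, then (11) integrates to
$$M(s)\circ\phi_s=\phi_s\circ M(0)\qquad\text{near }\mathsf x.$$
The real differentials at the attracting fixed points are thus conjugate. The ratio $\lambda_{k+1}/\lambda_k$ is one of their eigenvalues and is continuous in $s$. It is therefore a constant $\tau$, with $0<|\tau|<1$.

The expression $\prod_{i,j}(\lambda_i-\tau\lambda_j)$ is a polynomial in $s$, so it vanishes for all $s$. But as $s\to\infty$, equation (9) with $c_j=1$ shows that every ratio $|\lambda_i/\lambda_j|$ tends to $0$, $1$ or $\infty$. This contradiction proves (B).

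**Crossings.** In applications, regularity need not be checked. Call $w\in J^n$ a *crossing at $k$* if:

- $\lambda_k\ne\lambda_{k+1}$ have equal modulus, shared by no other eigenvalue;
- $\nabla_w\log|\lambda_k/\lambda_{k+1}|\ne0$, with the two eigenvalues followed analytically.

*A crossing at $k$ implies $\sigma_k(z)>0$.* To see this, choose a large $l$ with $(\lambda_k/\lambda_{k+1})^{l+1}\ne1$. Let $w(s)$ pass through $w$ along the gradient. By first-order perturbation theory, two simple eigenvalues of $M_n(w(s))M_n(w)^l$ exchange their order of modulus at $s=0$. This exchange persists when $M_n(w)^l$ is replaced by the matrix of a nearby regular word. We obtain a regular word with a tie, and (B) applies.

## 4. Spectral Curves for Distributions with Long Tails

**(C)** *Let $J=\mathbb R$. For $k\notin\{0,p,m\}$, we have $\sigma_k(z)>0$ at every non-real $z$. The spectrum is one-dimensional if and only if $\rho$ is carried by the real axis or the hopping belongs to the Hatano–Nelson class.*

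For $0<k<p$, take the word $w_j=-Rc_j$ of length $p$. By (9), its $p$ largest eigenvalues, divided by $R$, tend to $c_j/a_p$. Choose real nonzero $c_j$ with strictly decreasing moduli, except that $c_{k+1}=-c_k$. The convergence is uniform in a complex neighborhood of $c$, so derivatives converge too. For large $R$ there is therefore a crossing at $k$ near this word. Reflection handles $p<k<m$. This proves the first assertion.

To treat $k=p$, we show that
$$q>0\ \text{ and }\ \sigma_p\equiv0\quad\Longrightarrow\quad a_r=e^{hr}t_r,\ \text{ with }h\in\mathbb R\text{ and }t_{-r}=\bar t_r. \tag{12}$$

**Finite pieces have real spectrum.** Assume the left side of (12). Let $H_A$ be the restriction of the infinite chain to a finite set $A$, with arbitrary real site energies. Suppose it has a non-real eigenvalue $z$.

Enlarge $A$ by a distant interval carrying a word regular at $z$. Choose a small closed disc $\mathcal D$ about $z$, off the real axis, on which this word stays regular and whose boundary contains no eigenvalue of $H_A$. Place $A$ well inside $\{1,\dots,n\}$, and give all remaining sites the energy $R$.

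The resulting word is regular throughout $\mathcal D$. By (B) it has no tie at $p$ there, so $\lambda_1\cdots\lambda_p$ is holomorphic and zero-free on $\mathcal D$.

On the other hand, identity (14) of the appendix gives, as $R\to\infty$,
$$R^{|A|-n}\det(\lambda-M_n(\zeta))\longrightarrow C\lambda^q\det(\zeta-H_A),\qquad C\ne0,$$
coefficient by coefficient. On $\partial\mathcal D$, therefore, $p$ roots tend to infinity and $q$ tend to zero. It follows that $R^{|A|-n}\lambda_1\cdots\lambda_p$ converges uniformly on $\partial\mathcal D$ to $\pm C\det(\zeta-H_A)$. This function has positive winding number, a contradiction. Hence every $H_A$ has real spectrum.

**Real spectra force (12).** Related statements about stable determinantal polynomials appear in [16]. We argue directly.

Let $H_A^0$ be the hopping part of $H_A$. The homogeneous polynomial $F(w,t)=\det(tH_A^0+\operatorname{diag}w)$ has only real roots along all real lines in the direction $(1,\dots,1,0)$. Gårding's theorem [17] extends this property to every direction in the same component of $\{F\ne0\}$. Since $F(w,0)=\prod w_j$, these include all positive directions with $t=0$.

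Pass to the limiting direction supported equally on two sites $i,j$. Put $A'=A\setminus\{i,j\}$, and suppose $H_{A'}$ is invertible. By Hurwitz's theorem, the $2\times2$ Schur complement $B$ of $H_{A'}$ has real eigenvalues. Its diagonal entries are ratios of principal minors, hence real, and can be set to zero by adjusting $w_i,w_j$. Thus
$$B_{ij}B_{ji}\ge0. \tag{13}$$
We use (13) three times.

1. With $A'$ empty, it gives $a_ra_{-r}\ge0$.

2. Suppose $H_{ij}\ne0=H_{ji}$. Let $A'$ be the interior of a shortest directed path from $j$ to $i$, which exists because $p,q>0$. Give its sites energies $\pm R$. Then $B_{ij}\to H_{ij}$, while $B_{ji}=(c+o(1))/\prod_{A'}w_l$ with $c\ne0$. Reversing one sign contradicts (13). So every hop is present in both directions.

3. Let $A$ be a chordless cycle, with $i,j$ adjacent on it. Then
$$B_{ij}B_{ji}=(H_{ij}+\Pi s)(H_{ji}+\Pi's).$$
Here $\Pi,\Pi'$ are the products of hoppings along the rest of the cycle, and $s=\pm1/\det H_{A'}$ takes every nonzero real value. A nonnegative quadratic has conjugate roots, so $|H_{ij}\Pi'|=|H_{ji}\Pi|$.

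Thus $\log|H_{ij}/H_{ji}|$ sums to zero around every chordless cycle, and hence around every cycle. It is a gradient, and by translation invariance it equals $2h(j-i)$ for some real $h$. Together with step 1, this proves (12).

**The classification.** Suppose there is no cloud, and first let $q>0$. Since $J=\mathbb R$, the criterion in (B) depends only on $\operatorname{Im}z$. If $\sigma_p$ were positive somewhere, all $\sigma_k$ with $0<k<m$ would be positive on a horizontal strip.

We would then have $k(z)\in\{0,m\}$ almost everywhere on the strip, so $\Phi$ would equal $\log|a_p|$ or $\log|a_{-q}|$ there. But $\Phi$ is the logarithmic potential of a probability measure. Its mean over a disc of fixed radius diverges as the disc moves to infinity. Hence $\sigma_p\equiv0$, and (12) holds.

So either $q=0$, or $q=p$ and $a_pa_{-p}>0$. If $\rho$ is not carried by the real axis, (4) supplies a point on some arc $\mathcal C_k$. On the two sides of that arc, $k(z)$ equals $k-1$ and $k$. As there is no cloud, both values lie in $\{0,p,m\}$. This forces $p=1$, which is the Hatano–Nelson class.

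Conversely, a real spectrum has no cloud, and neither does the case $m=1$. For $p=q=1$ and $a_1a_{-1}>0$, a tie would give, after an imaginary gauge transformation, a Bloch wave of a Hermitian chain at a non-real energy. So $\sigma_1=0$. This proves (C).

**Example.** Take the model mentioned in FZ, $a(\beta)=\beta+s\beta^2$ with $s\neq0$. By (C), the whole region $\{\gamma_1>0>\gamma_2\}$ off the axis is filled with a smooth, strictly positive density.

If this region is empty, the upper half-plane is the disjoint union of the relatively closed sets $\{\gamma_1\le0\}$ and $\{\gamma_2\ge0\}$. Since $\Phi$ is unbounded, it equals the second. Then $\gamma_1+\gamma_2=\langle\log|(z-w)/s|\rangle$ is positive throughout it. A cloud is therefore present whenever
$$\langle\log|w|\rangle<\log|s|.$$
For $P\propto e^{-w^2/V^2}$, this reads $V<2e^{\gamma_E/2}|s|\approx2.669\,|s|$, where $\gamma_E$ is Euler's constant.

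## 5. Spectral Curves for the Box Distribution

For weak bounded disorder, the answer depends on the clean spectral curve $\theta\mapsto a(e^{i\theta})$.

**(D)** *Let $P$ be uniform on $(-V,V)$.*

*(i) If the clean curve is injective with nonvanishing derivative, the spectrum is one-dimensional for all small $V$.*

*(ii) Suppose exactly two regular branches of the clean curve cross transversally at a non-real point $z_0$. Let $\Sigma$ be the arc through $z_0$ on which the two corresponding roots of $a(\beta)=z$ have equal modulus. If $\Sigma$ is not a horizontal segment, there is a cloud for all small $V>0$.*

We use the standard invariant-cone estimate. Suppose a matrix has $k$ eigenvalues outside the circle $|\beta|=r>0$ and none on it. Then any product of $n$ matrices sufficiently close to it has $|\lambda_k|>r^n>|\lambda_{k+1}|$, and any such random product has $\gamma_k>\log r>\gamma_{k+1}$.

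In case (i), at any $z_0$ at most one root lies on the unit circle, counting multiplicity. Let $j$ roots lie outside it. Near $z_0$ and for small $V$, the value of $k(z)$ is $j$, or possibly $j+1$ if a root lies on the circle. Each such index is $0$, $m$, or one at which $T(z_0)$ has a gap in modulus. In the last case no word has a tie there. So $\sigma_{k(z)}(z)=0$ by (B). The spectrum is bounded, and compactness completes the argument.

In case (ii), let the two roots have positions $k$ and $k+1$. By transversality, the logarithm of their common modulus changes sign along $\Sigma$ at $z_0$. For small $V$, the sum $\gamma_k+\gamma_{k+1}$ thus has opposite signs at the ends of a short fixed subarc, and vanishes somewhere between them.

The exponents are distinct, so $\gamma_k>0>\gamma_{k+1}$ in a neighborhood of that zero. Since $\Sigma$ is analytic, this neighborhood contains a point where its tangent is not horizontal. At that point the one-letter word $w=0$ is a crossing, so $\sigma_k>0$. This proves (D).

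For $a(\beta)=\beta+s\beta^2$, case (i) holds when $|s|<1/2$. When $|s|>1/2$, the clean curve crosses itself transversally at $z_0=-\bar s$, and $\Sigma$ lies on the ray $-(4s)^{-1}[1,\infty)$. For non-real $s$, the value $|s|=1/2$ is therefore the exact weak-disorder threshold between curves and clouds. By Section 4, the Gaussian distribution has no such threshold.

## 6. Appendix: The Potential of the Ring

Let $H(\lambda)$ act on $n\ge m$ sites, with $\psi_{j+n}=\lambda\psi_j$. We use a form of Molinari's duality [18]:
$$\det(z-H(\lambda))=\pm a_p^n\lambda^{-q}\det(\lambda-M_n). \tag{14}$$
To derive it, write the $n$ equations (2), together with $\Psi_{n+1}=\lambda\Psi_1$, as a system in $n+m$ unknowns. Eliminating by the recursion gives the determinant $\pm a_p^n\det(\lambda-M_n)$. Eliminating by the boundary conditions gives $\pm\lambda^q\det(z-H(\lambda))$.

Fix a non-real $z$ and a length $n$ admitting regular words. Write $M_N=M'M_n$ and condition on $M'$. By (14),
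$$F(w_1,\dots,w_n)=\det(1-M'M_n)$$
is affine in each variable. Let $\|F\|$ be the largest modulus of its coefficients, and let $s_i$ be the singular values of $M'$. We claim that, uniformly in $M'$,
$$\|F\|\asymp\prod_i\max(1,s_i). \tag{15}$$

The upper bound follows by expanding in exterior powers. For the lower bound, note that the functions $g\mapsto\det(1-Ag)$, with $A$ any matrix, span a finite-dimensional space of holomorphic functions on $G$. The matrices $\kappa^{-n}M_n$ fill an open set, so $\|\cdot\|$ is a norm on this space. It therefore dominates a fixed multiple of the supremum over unitary $g\in G$.

By the singular value decomposition in $G$, these values include $\prod_i(1-\hat s_it_i)$, where $|\hat s_i|=|\kappa|^ns_i$ and $t$ runs over the diagonal unitary elements of $G$. Under Haar measure, each $t_i$ is uniform on the circle. Averaging the logarithm with Jensen's formula proves (15).

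Next, the bounded density and finite first moment give
$$\operatorname{Prob}\{|\alpha+\alpha'w|<\varepsilon\max(|\alpha|,|\alpha'|)\}\le C\sqrt\varepsilon,$$
as one sees by treating $|\alpha'|\ge\sqrt\varepsilon|\alpha|$ and its complement separately. Iterating over the variables gives $\operatorname{Prob}\{|F|<\varepsilon^n\|F\|\}\le Cn\sqrt\varepsilon$. In the other direction, $|F|\le\|F\|\prod_{j\le n}(1+|w_j|)$.

Take $\varepsilon=N^{-4}$. The Borel–Cantelli lemma, (14), (15) and $N^{-1}\log s_i\to\gamma_i$ give
$$N^{-1}\log|\det(z-H)|\to\Phi(z)\qquad\text{almost surely}.$$
By Fubini's theorem, this holds almost surely for almost every $z$.

Finally, the eigenvalues $E_i$ satisfy $N^{-1}\sum|E_i|^2\le N^{-1}\operatorname{tr}H^\dagger H$, which is almost surely bounded. The eigenvalue distributions are therefore tight, and along any weakly convergent subsequence their potentials converge in $L^1_{\rm loc}$. Every limit has potential $\Phi$, which proves (3).
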